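\documentclass[reprint,twocolumn,amsmath,amssymb,aps,prl,nofootinbib]{revtex4-1}
\usepackage{bm}
\newcommand{\fc}{f_{\rm cut}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Bounding the Graviton Mass below the Inverse Observing Time with Pulsar Timing Arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graviton mass cuts off the spectrum of a stochastic gravitational-wave background and distorts its angular correlations. The best pulsar timing limit, $m_g<8.2\times10^{-24}$~eV, rests on the cut-off and equals $2\pi\hbar/T$, where $T$ is the observing time. We show how the correlations carry the limit below this scale, and how far. We prove a sharp inequality that bounds $m_g$ by three consecutive multipoles of the correlation. It holds at finite $T$ for any spectrum, sky distribution and polarization content. For an isotropic Gaussian background of tensor modes and $N$ uniformly distributed pulsars, it gives a spectrum-independent limit that falls as $N^{-3/8}$. This rate is optimal: for noiseless pulsars and spectral index $13/3$, the best test reaches $d$ standard deviations at $m_g\simeq0.463\sqrt d\,N^{-3/8}(2\pi\hbar/T)$ as $N\to\infty$. At a fixed noise floor no array improves on $N^{-1/2}$, even with exactly known distances, and a clustered array attains that rate. The results are analytic, and we report no new observational limit.
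\end{abstract}
\maketitle

\textit{Introduction.} A massive graviton has a consistent description both at linear order \cite{FP} and beyond \cite{dRGT}, so its mass is a question for experiment. The tightest bounds depend on how a given theory modifies static fields \cite{bounds}. Bounds from the dispersion of gravitational waves (GWs) need fewer assumptions. GWTC-4.0 gives $m_g<1.92\times10^{-23}$~eV in this way \cite{LVK}.

Pulsar timing arrays (PTAs) test dispersion at nanohertz frequencies. In general relativity (GR), a stochastic GW background (SGWB) produces the Hellings--Downs (HD) correlation \cite{HD}. A mass changes this overlap reduction function (ORF) and removes all waves below a cut-off frequency \cite{Lee,LT}. Wu, Chen and Huang \cite{WCH} searched for such a signal in the NANOGrav 12.5-year data. They assumed an isotropic power-law background of tensor modes, sampled at multiples of $1/T$. They limited its amplitude but could not constrain the mass.

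Fits to the measured correlations followed \cite{BN,WZ} and reached $8.6\times10^{-24}$~eV with the 15-year data \cite{NG15}. The best PTA limit known to us is $8.2\times10^{-24}$~eV \cite{WCBH}. It comes from requiring the cut-off to lie below $1/T$, so adding pulsars does not improve it.

The multipoles of the modified ORF are well understood \cite{QBK,LLT,LOS,Cordes,BWH}, and finite pulsar distances have been studied \cite{Cordes,CKP}. Less is known about what can be inferred from them. The forecast of Gr\'ee, Liang and Ferreira \cite{GLF} treats pulsar pairs as independent. It finds a velocity error $\propto1/N$ for $N$ pulsars, which corresponds to $m_g\propto N^{-1/2}$. Zhou and Li \cite{ZL} numerically bound the power of all tests on compressed data from 20 and 40 pulsars, at masses near $2.3\times10^{-23}$~eV. They show that an unknown longitudinal component can imitate a mass.

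In this letter we derive a mass bound that needs no model of the spectrum, the sky distribution or the polarizations, and that contains the cut-off argument as its weakest case. We then find the smallest mass that any analysis can detect, first for a uniform array and then over all arrays.

\textit{Multipoles of the timing correlations in massive gravity.} We set $c=1$. A wave of frequency $f$ has group velocity
\begin{equation}
\kappa=\sqrt{1-\mu^2},\qquad \mu=\frac{\fc}{f},\qquad \fc=\frac{m_g}{2\pi\hbar}.
\end{equation}
Let it travel along $\hat\Omega$ with synchronous-gauge amplitude $h_{ij}$. A pulsar at distance $L$ in direction $\hat n$ acquires the redshift \cite{Lee}
\begin{equation}
\Psi(\hat n)\left[1-e^{-2\pi ifL(1+\kappa u)}\right],\quad
\Psi=\frac{h_{ij}\hat n^i\hat n^j}{2(1+\kappa u)},
\end{equation}
where $u=\hat\Omega\cdot\hat n$. The bracket contains the Earth term and the pulsar term.

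Expand $\Psi=\sum\sqrt{2\ell+1}\,\psi_{\ell s}Y_{\ell s}$ about the axis $\hat\Omega$. Our harmonics have unit mean square, and $s=0,\pm1,\pm2$ is the helicity. The product $(1+\kappa u)\Psi$ is quadratic in $\hat n$, so it has no component with $\ell\ge3$. The standard recurrence for $uY_{\ell s}$ then gives, for $\ell\ge3$ and any $h_{ij}$,
\begin{equation}
\begin{split}
-\frac{2\ell+1}{\kappa}\psi_{\ell s}={}&\sqrt{\ell^2-s^2}\,\psi_{\ell-1,s}\\
&+\sqrt{(\ell+1)^2-s^2}\,\psi_{\ell+1,s}.
\end{split}
\label{rec}
\end{equation}

For an isotropic, unpolarized SGWB of tensor modes, the residuals of pulsars $a$ and $b$ have cross spectrum $S(f)\Gamma_{ab}$, with
\begin{equation}
\begin{gathered}
\Gamma_{ab}=\sum_{P=+,\times}\big\langle A_a^PA_b^{P*}\big\rangle_{\hat\Omega},\\
A_a^P=F_a^P\left[1-e^{-2\pi ifL_a(1+\kappa u_a)}\right],\\
F^++iF^\times=\sqrt{\frac38}\,\frac{(1-u^2)e^{2i\varphi}}{1+\kappa u}.
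\end{gathered}
\label{exact}
\end{equation}
Here $\varphi$ is the azimuth of $\hat n$ about $\hat\Omega$, and $F^P=0$ for $f<\fc$. For distant, well-separated pulsars this becomes \cite{LLT,Cordes}
\begin{equation}
\begin{gathered}
\Gamma_{ab}=(1+\delta_{ab})\sum_{\ell\ge2}(2\ell+1)c_\ell\,g_\ell^2\,P_\ell(\cos\xi_{ab}),\\
c_\ell=\frac32\frac{(\ell-2)!}{(\ell+2)!},\quad
g_\ell=\frac14\int_{-1}^1\frac{(1-u^2)^2P_\ell''}{1-\kappa u}\,\dd u,
\end{gathered}
\label{orf}
\end{equation}
where $\xi_{ab}$ is the angular separation. The HD curve has $g_\ell=1$ \cite{Gair}, and we put $g_\ell=0$ for $\mu>1$.

We need three properties of $g_\ell$. Integrating by parts twice gives
\begin{equation}
g_\ell=\frac1{\kappa^2}\int_{-1}^1P_\ell\,p\,\dd u,\qquad p(u)=\frac{\mu^4}{2(1-\kappa u)^3},
\end{equation}
where $p$ is a probability density with mean $\kappa$.

First, $g_\ell$ is bounded uniformly in $\ell$ and $\mu$. We have $|g_\ell|\le\kappa^{-2}$, and at small $\kappa$ the density is linear in $u$ up to $O(\kappa^2)$. Symmetrizing the integrand in Eq.~\eqref{orf} also shows that $g_2\ge4/5$ for $\mu\le1$.

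Second, Parseval's identity applies to $2\int p^2\dd u=(5+10\kappa^2+\kappa^4)/(5\mu^2)$. Removing the $\ell=0,1$ terms, which add up to $1+3\kappa^2$, leaves
\begin{equation}
\sum_{\ell\ge2}(2\ell+1)g_\ell^2=\frac{16}{5\mu^2}\qquad(\mu\le1).
\label{sum}
\end{equation}

Third, let $\lambda=\ell(\ell+1)$. The bounds $|P_\ell'|\le\lambda/2$ and $|P_\ell''|\le\lambda^2/8$ imply $P_\ell=1-\lambda(1-u)/2+O(\ell^3(1-u)^{3/2})$. Also $\int(1-u)^{3/2}p\,\dd u=O(\mu^3)$. Hence, for $0\le\tau\le1$,
\begin{equation}
g_\ell^2=1-\Lambda_\ell\mu^2+O\big((\ell\mu)^{2+\tau}\big),\quad \Lambda_\ell=\frac{\lambda-4}{2}.
\label{exp}
\end{equation}
The expansion proves this for $\ell\mu\le1$. Boundedness extends it uniformly to all $\ell$ and $\mu$.

\textit{Statistical Analysis.} A finite observation mixes frequencies \cite{AR,Cris}, so we use no Fourier grid. A \emph{filter} is a smooth real function $w(t)$, supported in $|t|<T/2$ and orthogonal to $1$, $t$ and $t^2$. Its output $x_a=\int w\,\delta t_a\,\dd t$ on the residuals $\delta t_a$ is unaffected by the spin-down fit. The derivative $\dot w$ is again a filter.

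For the optimality statements we take $S\propto f^{-\gamma}$ with $0<\gamma<5$. We give filters the norm $\|w\|^2=\int_0^\infty S|\tilde w|^2\dd f$, where the tilde is the Fourier transform. An orthonormal basis can be built from Bessel functions, which play a similar role for fractional Brownian motion \cite{DZ} and weighted Paley--Wiener spaces \cite{Carneiro}.

Put $\nu=(7-\gamma)/2>1$, $\zeta=\pi fT$ and $t'=2t/T$. Each filter is the third derivative of a smooth $U(t')$ supported in $|t'|<1$, and $\|w\|^2\propto\int|\tilde U|^2\zeta^{2\nu-1}\dd\zeta$. Let $U_j$ be $(1-t'^2)^{\nu-1/2}$ times the Gegenbauer polynomial of index $\nu$ and degree $j\ge0$. These functions span the completed space, since $U/(1-t'^2)^{\nu-1/2}$ and its derivatives can be approximated by polynomials. With $\beta=j+\nu$ one has $\tilde U_j\propto i^jJ_\beta(\zeta)/\zeta^\nu$ and \cite{Watson}
\begin{equation}
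\int_0^\infty J_\beta J_{\beta+2k}\frac{\dd\zeta}{\zeta}=\frac{\delta_{k0}}{2\beta},\qquad k=0,1,\dots
\label{orth}
\end{equation}
Opposite parities are orthogonal too, so the normalized filters $w_j$ form an orthonormal basis. Their spectral weight and its moments are
\begin{equation}
\begin{gathered}
\rho\,\dd f\equiv S\sum_j|\tilde w_j|^2\dd f=\sum_j2\beta J_\beta^2\frac{\dd\zeta}{\zeta},\\
M_r=\int_0^\infty f^{-r}\rho\,\dd f\propto T^r.
\end{gathered}
\end{equation}
The Weber--Schafheitlin integral \cite{Watson} gives $\int J_\beta^2\zeta^{-1-r}\dd\zeta=O(\beta^{-1-r})$ for $0<r<2\nu$. Thus $M_r$ is finite for $1<r<7-\gamma$.

Dispersion enters through $K_{jk}=\mathrm{Re}\int f^{-2}S\tilde w_j\tilde w_k^*\,\dd f$. By Eq.~\eqref{orth} and $2\beta J_\beta/\zeta=J_{\beta-1}+J_{\beta+1}$, the nonzero elements of this symmetric matrix are
\begin{equation}
\frac{K_{jj}}{(\pi T)^2}=\frac1{2(\beta^2-1)},\quad
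\frac{|K_{j,j+2}|}{(\pi T)^2}=\frac{[\beta(\beta+2)]^{-1/2}}{4(\beta+1)}.
\end{equation}
The sums for $\tr K$ and $\tr K^2$ telescope:
\begin{equation}
\begin{split}
M_2=\tr K&=\frac{(\pi T)^2}{4}\left[\frac1{\nu-1}+\frac1\nu\right],\\
\tr K^2&=\frac{(\pi T)^4}{16}\left[\frac1{(\nu-1)^2}+\frac1{\nu^2}-\frac2{\nu^2-1}\right].
\end{split}
\label{traces}
\end{equation}
For $\gamma=13/3$ they equal $\frac{15}{16}(\pi T)^2$ and $\frac{783}{1792}(\pi T)^4$.

For matrices and operators, $\|\cdot\|$ denotes the Hilbert--Schmidt norm. A change $S(f)E(f)$ in the cross-spectrum matrix changes the covariance of all basis outputs by an operator of norm at most
\begin{equation}
\int_0^\infty\|E(f)\|\,\rho(f)\,\dd f.
\label{time}
\end{equation}
This is the triangle inequality, since each frequency contributes the tensor product of $E(f)$ with a rank-one matrix of trace $\rho(f)$.

To compare a massive hypothesis with GR for Gaussian data, we whiten the data under GR. The massive covariance is then $1+\Delta$. In the eigenbasis of $\Delta$, with eigenvalues $\delta_i$, the log-likelihood ratio is $\frac12\sum_i[\delta_iX_i^2/(1+\delta_i)-\ln(1+\delta_i)]$. We use two standard consequences.

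(a) Suppose $\max|\delta_i|\to0$ and $\|\Delta\|^2\to2d^2$. By the central limit theorem, the log-likelihood ratio becomes normal with variance $d^2$ and mean $\mp d^2/2$ under the two hypotheses. By the Neyman--Pearson lemma, the best test separates them by $d$ standard deviations.

(b) Suppose $\|\Delta\|\le\epsilon<1$. Under GR the likelihood ratio has mean square $\prod_i(1-\delta_i^2)^{-1/2}\le(1-\epsilon^2)^{-1/2}$. By Cauchy--Schwarz, a test with false-alarm probability $\alpha$ has power at most
\begin{equation}
\alpha+\sqrt{\alpha\left[(1-\epsilon^2)^{-1/2}-1\right]}.
\label{power}
\end{equation}
An upper limit also defines a test, so the same mass scales govern upper limits.

\textit{Results.} \emph{(i) A source-independent bound.} Assume only that waves of different frequency or direction are uncorrelated. The SGWB may be anisotropic, polarized and non-Gaussian, with any spectrum. Let all its helicities satisfy $|s|\ge s_0$. The choice $s_0=0$ is always allowed, and $s_0=2$ describes tensor modes.

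Fix a filter $w$. Average the Earth-term correlation $\langle x_ax_b\rangle$ over all pairs of directions at separation $\xi$, and write it as $\sum(2\ell+1)C_\ell P_\ell(\cos\xi)$. Cross-correlations measure these multipoles whenever the pulsar terms decorrelate. Let $\dot C_\ell$ be the multipoles for the filter $\dot w$. For $\ell\ge3$ with $C_\ell>0$, define
\begin{equation}
\begin{gathered}
f_\ell^2=\frac{\dot C_\ell}{4\pi^2C_\ell},\\
V_\ell=\frac{(2\ell+1)\sqrt{C_\ell}}{\sqrt{(\ell^2-s_0^2)C_{\ell-1}}+\sqrt{[(\ell+1)^2-s_0^2]C_{\ell+1}}}.
\end{gathered}
\end{equation}
Then
\begin{equation}
\boxed{\,m_g\le2\pi\hbar f_\ell\sqrt{1-V_\ell^2}\,}.
\label{main}
\end{equation}

To prove this, note that the addition theorem gives $C_\ell=\int\dd\mathcal M\sum_s|\psi_{\ell s}|^2$. The positive measure $\dd\mathcal M$ runs over the waves and includes the filter response. The expression for $\dot C_\ell$ has an extra factor $(2\pi f)^2$. The triangle inequality in $L^2(\dd\mathcal M)$, applied to Eq.~\eqref{rec}, yields
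\begin{equation}
\frac1{C_\ell}\int\dd\mathcal M\sum_s\frac{|\psi_{\ell s}|^2}{\kappa^2}\le\frac1{V_\ell^2}.
\end{equation}
The left side is an average of $\kappa^{-2}=f^2/(f^2-\fc^2)$, which is convex in $f^2$ for $f>\fc$. The same average of $f^2$ is $f_\ell^2$. Jensen's inequality gives $(1-\fc^2/f_\ell^2)^{-1}\le V_\ell^{-2}$, which is Eq.~\eqref{main}.

The bound is sharp. For waves of one frequency and helicity $s_0$, the amplitudes $\psi_{\ell\pm1,s_0}$ are proportional to the Legendre functions $Q^{s_0}_{\ell\pm1}(1/\kappa)$ and have the same phase. Both steps are then equalities, at every mass.

Setting $V_\ell$ to zero recovers the cut-off argument, $\fc\le f_\ell$. The correlations supply the additional factor. If three consecutive multipoles have their HD ratios, then $V_\ell=1$ for tensor modes and the mass must vanish. If arbitrary vector and scalar modes are allowed, the HD ratios give
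\begin{equation}
\frac{2\ell+1}{V_\ell}=\ell\sqrt{\frac{\ell+2}{\ell-2}}+(\ell+1)\sqrt{\frac{\ell-1}{\ell+3}}.
\end{equation}
Hence $\fc<0.64f_3$, $\fc<0.48f_4$, and $\fc\le[2+o(1)]f_\ell/\ell$ at large $\ell$. No screening of the extra helicities has to be assumed.

\emph{(ii) A limit from $N$ pulsars.} From here on the SGWB is Gaussian, isotropic, unpolarized and made of tensor modes, as in Ref.~\cite{WCH}. In this part $S(f)$ is still arbitrary. We use Eq.~\eqref{orf} and draw the pulsar directions independently and uniformly. The pulsars have independent Gaussian noise of a common level, and $\sigma^2$ is the total variance of $x_a$.

Equation~\eqref{rec} now reads $(2\ell+1)g_\ell/\kappa=(\ell+2)g_{\ell-1}+(\ell-1)g_{\ell+1}$. The coefficients on the right add up to $2\ell+1$, so convexity gives
\begin{equation}
(2\ell+1)g_\ell^2/\kappa^2\le(\ell+2)g_{\ell-1}^2+(\ell-1)g_{\ell+1}^2.
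\end{equation}
This form can be summed over $\ell$ to reduce cosmic variance. Take weights $\phi_\ell=\phi(\ell/\ell_*)$, where $\phi\ge0$ is a smooth bump on $[1,2]$ and $\ell_*=N^{1/4}\ge3$. Integrating over frequency and using Jensen's inequality as before, we obtain
\begin{equation}
\fc^2\le\frac{\dot B}{4\pi^2B}\,\frac{D}{B+D}\le\frac{\dot BD}{4\pi^2B^2},
\label{band}
\end{equation}
where $B=\sum(2\ell+1)\phi_\ell C_\ell/c_\ell$, $\dot B$ is the same sum for $\dot w$, and
\begin{equation*}
D=\sum_\ell\frac{C_\ell}{c_\ell}\big[(\ell+3)\phi_{\ell+1}+(\ell-2)\phi_{\ell-1}-(2\ell+1)\phi_\ell\big].
\end{equation*}
The bracket is $O(1/\ell_*)$, and $D=0$ in GR.

Each of these sums has the form $\bar Q=\sum(2\ell+1)q_\ell C_\ell$. With $q=\sum(2\ell+1)q_\ell P_\ell$, an unbiased estimator is
\begin{equation}
Q=\frac1{N(N-1)}\sum_{a\ne b}q(\cos\xi_{ab})\,x_ax_b.
\end{equation}
Wick's theorem and an average over directions give
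\begin{equation}
\mathrm{Var}\,Q\le\frac{6\sum(2\ell+1)q_\ell^2(\sigma^2+NC_\ell)^2}{N(N-1)}+\frac{4\bar Q^2}{N}.
\label{var}
\end{equation}
In detail, the contractions are closed chains through two, three or four distinct pulsars. They contribute $2\sum(2\ell+1)q_\ell^2/[N(N-1)]$ with weights at most $3\sigma^4$, $2N\sigma^2C_\ell$ and $N^2C_\ell^2$ respectively. The three-pulsar chains that retrace their steps give the last term.

Since $g_\ell$ is bounded and $g_2\ge4/5$, we have $C_\ell/c_\ell=O(C_2)=O(\sigma^2)$. Thus $NC_\ell=O(\sigma^2)$ in the band. For $D$ we have $q_\ell=O(\ell_*^2)$, and for $B$ we have $q_\ell=O(\ell_*^4)$. By Eq.~\eqref{var}, their errors are $O(\sigma^2/\ell_*)$ and $O(\sigma^2\ell_*)$, uniformly in the mass and the spectrum. The same argument applies to $\dot B$.

Given upper bounds on the variances of the two filter outputs, Chebyshev's inequality therefore turns Eq.~\eqref{band} into a valid limit at any fixed confidence. If GR holds, $B$ and $\dot B$ grow as $\ell_*^2$, and the limit on $\fc^2$ is $O(\ell_*^{-3})$. The mass limit falls as $N^{-3/8}$, with no floor from cosmic variance.

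\emph{(iii) The optimal reach of a uniform array.} No analysis improves on this exponent, even if it knows the spectrum and uses the autocorrelations. Let $S\propto f^{-\gamma}$ under both hypotheses. Let the noise spectrum be $(\eta-\frac12)S$, so that noise and pulsar term together have power $\eta S$ in GR. Noiseless pulsars have $\eta=1/2$, and any added noise can only reduce the sensitivity. As $N\to\infty$ with $N^{3/8}\fc T$ fixed, the best test has
\begin{equation}
d^2=\frac{\pi}{32}\left(\frac{3N}{2\eta}\right)^{3/2}\fc^4\,\tr K^2,
\label{d2}
\end{equation}
with convergence in probability over the directions. For $\gamma=13/3$ this is
\begin{equation}
\boxed{\,m_g\simeq0.463\,\sqrt d\left(\frac{2\eta}{N}\right)^{3/8}\frac{2\pi\hbar}{T}\,}.
\label{reach}
\end{equation}

The proof makes precise the harmonic mode counting of Refs.~\cite{RH,Nay}. Let $S\Sigma_0$ be the $N\times N$ cross-spectrum matrix in GR. Let $Y$ be the $N\times n_Y$ matrix of real harmonics with $2\le\ell\le\ell_1=N^{2/5}$, evaluated at the pulsars. Its rows are independent, with unit covariance and squared length $n_Y=O(N^{4/5})$. By the matrix Chernoff bound \cite{Tropp}, for $0<\varepsilon<1$ the eigenvalues of $Y^{\rm T}Y/N$ lie within $\varepsilon$ of 1, except with probability at most $2n_Ye^{-\varepsilon^2N/(3n_Y)}\to0$.

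Put $Z=Y\,\mathrm{diag}(\sqrt{c_\ell})$. The remainder $\Sigma_0-\eta-ZZ^{\rm T}$ has diagonal entries $O(\ell_1^{-2})$. Its off-diagonal part has mean squared norm at most $N^2\sum_{\ell>\ell_1}(2\ell+1)c_\ell^2=O(N^{-2/5})$. Since $x/(\eta+x)$ is operator monotone, the matrix $W=Z^{\rm T}\Sigma_0^{-1}Z$ lies between $[1\pm o(1)]\,\mathrm{diag}(W_\ell)$, where $W_\ell=Nc_\ell/(\eta+Nc_\ell)$. For $E=\mathrm{diag}(E_\ell)\ge0$ it follows that
\begin{equation}
\begin{split}
\big\|\Sigma_0^{-1/2}ZEZ^{\rm T}\Sigma_0^{-1/2}\big\|^2&=\tr(WEWE)\\
&\simeq\sum_\ell(2\ell+1)W_\ell^2E_\ell^2.
\end{split}
\label{modes}
\end{equation}
For $E_\ell$ of either sign, the last expression remains an asymptotic upper bound.

The term $-\Lambda_\ell\mu^2$ of Eq.~\eqref{exp}, for $\ell\le\ell_1$, contributes
\begin{equation}
\Delta_0=-\fc^2\,\big(\Sigma_0^{-1/2}Z\Lambda Z^{\rm T}\Sigma_0^{-1/2}\big)\otimes K
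\end{equation}
to $\Delta$. Its eigenvalues are $O(N^{1/2}\fc^2T^2)\to0$. With $\mathcal N=3N/(2\eta)$, the sum in Eq.~\eqref{modes} is asymptotically
\begin{equation}
\frac14\int_0^\infty\frac{\lambda^2\,\dd\lambda}{(1+\lambda^2/\mathcal N)^2}=\frac\pi{16}\mathcal N^{3/2}.
\end{equation}
So $\|\Delta_0\|^2/2$ tends to the right side of Eq.~\eqref{d2}.

The rest of $\Delta$ has three parts. We bound each with Eq.~\eqref{time}.

The first is the error term of Eq.~\eqref{exp} for $\ell\le\ell_1$. Choose $0<\tau<\min(1,5-\gamma)$. By Eq.~\eqref{modes}, its norm is $O(N^{(3+\tau)/4}\fc^{2+\tau}M_{2+\tau})=O(N^{-\tau/8})$.

The second is the off-diagonal contribution of $\ell>\ell_1$. We use $\Sigma_0\ge\eta$ and $|g_\ell^2-1|=O(\ell^2\mu^2)$. The root-mean-square norm at frequency $f$ is $O(N\mu^2/\ell_1)$, so the mean total norm is $O(N^{3/5}\fc^2M_2)=O(N^{-3/20})$.

The third is the remaining diagonal contribution, including the pulsar terms. Its entries are at most $2\sum(2\ell+1)c_\ell|g_\ell^2-1|$. This is $O(\mu^{3/2})$, because $|g_\ell^2-1|=O(\min(1,\ell^2\mu^2))=O((\ell\mu)^{3/2})$. Its norm is $O(N^{1/2}\fc^{3/2}M_{3/2})=O(N^{-1/16})$.

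All three vanish, and statement (a) completes the proof.

Independent Fourier modes at $f=j/T$ would give $\tr K^2=2\sum_j(T/j)^4=(\pi T)^4/45$. The exact value at $\gamma=13/3$ is $19.7$ times larger, because power below $1/T$ survives the spin-down fit. The Fourier model therefore overstates the smallest detectable mass by a factor $2.1$ in this limit.

\emph{(iv) The optimal reach of any array.} Now place the pulsars anywhere in space, with exactly known positions, and use the full response \eqref{exact}. We keep $S\propto f^{-\gamma}$ and allow any Gaussian noise. We assume a noise floor: in GR, every combination $\sum_a\int w_a\,\delta t_a\,\dd t$ has variance at least $\eta\sum_a\|w_a\|^2$. Independent noise with spectrum at least $\eta S$ ensures this. Uncorrelated pulsar terms alone give $\eta=1/2$. Then, for every $N$,
\begin{equation}
\boxed{\,\|\Delta\|\le5\sqrt y+27y,\qquad y=\frac{N\fc^2\tr K}{\eta}\,}.
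\label{floor}
\end{equation}
By Eq.~\eqref{power}, masses with $\fc T\ll\sqrt{\eta/N}$ are undetectable. For example, if $\gamma=13/3$ and $\fc T\le0.02\sqrt{\eta/N}$, a test with $5\%$ false alarms has at most $12\%$ power. The distances do not appear, although the mass shifts each pulsar phase by an amount of order $fL\mu^2$.

We prove Eq.~\eqref{floor} in two steps. In the first we change the patterns $F^P$ to their massive form and keep the GR phases. For $\mu\le1$,
\begin{equation}
\sum_P\langle|\delta F^P|^2\rangle=\frac38(1-\kappa)^2\left\langle\frac{u^2(1-u)^2}{(1+\kappa u)^2}\right\rangle\le\frac32\mu^2,
\end{equation}
where we used $\langle(1+\kappa u)^{-2}\rangle=\mu^{-2}$ and $1-\kappa\le\mu^2$. For $\mu>1$ the left side is $1/2$. Thus $\sum_P\langle|\delta A_a^P|^2\rangle\le6\mu^2$ at all frequencies.

The signal covariance is $\mathcal A^\dagger\mathcal A$, where $\mathcal A$ maps the filters $(w_a)$ to the function $\sqrt S\sum_a\tilde w_aA_a^P$ of $f$, $\hat\Omega$ and $P$. After whitening, the GR map has operator norm at most 1. Summing over the basis $w_j$ and using the noise floor gives $\|\delta\mathcal A\|^2\le6y$. This step contributes at most $2\sqrt{6y}+6y$ to $\|\Delta\|$.

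In the second step we change the velocity in the phases from 1 to $\kappa$. Call its running value $v$. It enters $\Gamma_{ab}$ through three terms. Each is a fixed phase times $I(v)=\langle He^{iv\bm k\cdot\hat\Omega}\rangle$, for some vector $\bm k$, with
\begin{equation*}
H=\frac38\,\frac{2(\hat n_a\cdot\hat n_b-u_au_b)^2-(1-u_a^2)(1-u_b^2)}{(1+\kappa u_a)(1+\kappa u_b)}.
\end{equation*}
This function equals $\sum_PF_a^PF_b^P$, so $|H|\le3/2$. On a great circle it is a ratio of trigonometric polynomials of degree at most four. Unless it is constant, it takes each value at most eight times, so its total variation on the circle is at most 24.

Let $\bar H(z)$ be the azimuthal average of $H$ about $\bm k$, at polar cosine $z$. A great circle consists of two meridians, so $\bar H$ has total variation at most 12. Integration by parts gives
\begin{equation}
\left|v\frac{\dd I}{\dd v}\right|=\frac12\left|\int_{-1}^1z\bar H\,\partial_ze^{ivkz}\,\dd z\right|\le\frac32+\frac32+6=9,
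\end{equation}
for every $k$. Hence $|I(1)-I(\kappa)|\le\min(3,-9\ln\kappa)\le7\mu^2$. Each entry of $\Gamma$ changes by at most $21\mu^2$. By Eq.~\eqref{time} and the noise floor, this step contributes at most $21y$. Adding the two steps proves Eq.~\eqref{floor}.

The rate $N^{-1/2}$ is attained. Put $N/3$ pulsars in each of three directions, spaced by a small angle $\theta$ along a great circle. Give them independent noise of a fixed level, and separate them in distance so that Eq.~\eqref{orf} applies. Take one filter with $\|w\|=1$, and let $\bar f^2=\int f^2S|\tilde w|^2\dd f\propto T^{-2}$. Form the second difference $X=\bar x_1-2\bar x_2+\bar x_3$ of the three group means.

Noise and pulsar terms contribute $O(1/N)$ to the variance of $X$. In GR, the HD curve gives an Earth-term variance $[6\ln2+o(1)]\theta^2$. For a massive graviton we use that $P_\ell(\cos\theta)$ is a convex combination of $\cos k\theta$ with $k\le\ell$. Therefore
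\begin{equation}
6-8P_\ell(\cos\theta)+2P_\ell(\cos2\theta)\le\ell^4\theta^4\le\frac{3\theta^4}{2c_\ell}.
\end{equation}
By the sum rule \eqref{sum}, the Earth-term variance is at most $\frac{24}5\theta^4\bar f^2/\fc^2$.

Choose $\theta^2=\fc/(\bar f\sqrt N)$. The variance of $X$ is then $O(1/N)$ for the massive graviton, and of order $\fc/(\bar f\sqrt N)$ in GR. Their ratio diverges when $\sqrt N\fc T\to\infty$. Comparing $X^2$ with the geometric mean of these two scales then makes both error probabilities vanish.

\textit{Conclusion and Prospects.} Angular correlations can bound the graviton mass below $2\pi\hbar/T$. Equation~\eqref{main} does so without the power law, isotropy, tensor polarization and Fourier grid assumed in Ref.~\cite{WCH}. For the SGWB of that search, the optimal reach scales as $N^{-3/8}$ for a uniform array and as $N^{-1/2}$ for the best array. The scaling obtained from independent pairs \cite{GLF} thus fails for large uniform arrays, and suitable clustering restores it.

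We have analyzed no data and have not lowered the observational limit of $8.2\times10^{-24}$~eV. Applying Eq.~\eqref{main} requires a lower limit on the octupole or a higher multipole, whereas the NANOGrav 15-year harmonic analysis finds significant evidence only for the quadrupole \cite{NGharm}. Equation~\eqref{reach} is asymptotic and its error terms decay slowly, so it is not a forecast for existing arrays. The natural next step is to measure $C_2$, $C_3$, $C_4$ and $\dot C_3$ with a low-frequency filter. Any joint confidence region for these four numbers gives a mass limit that needs no model of the sources.

\end{document}
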